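\documentclass{amsart}
\usepackage{amssymb}

\title{Optimal cutoff functions in the uniform approximate functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M41, 11F66}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}

\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
Harcos wrote the central value of a principal $L$-function of degree $r$ and analytic conductor $C$ as a sum of two Dirichlet series, smoothly cut off near $\sqrt C$. We determine how good the cutoff can be, unconditionally and uniformly in the Archimedean parameters. We construct a cutoff which is flat to infinite order at $0$ and whose transition from $1$ to $0$ has the least possible width, up to a constant factor (Theorem~\ref{Th1}). For every truncation point and every bound on the weights we find the least possible tail, up to a factor polynomial in the parameters. Its exponent is given by an obstacle problem (Theorems~\ref{Th2} and~\ref{Th3}). In the $t$-aspect, the threshold for exponential accuracy is $\sqrt C$ terms with weights of polynomial size, and $2^{-r/2}\sqrt C$ terms with unrestricted weights.
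\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a cusp form on $GL_m$ over a number field, with analytic conductor $C$. The main theorem of Harcos \cite{H} represents $L(1/2,\pi)$ exactly by two Dirichlet series weighted by $f(n/\sqrt C)$. The function $f$ decays faster than any power at infinity, and $f(x)=1+O(x^\si)$ for $0<\si<1/(m^2+1)$, uniformly in $\pi$. The Ramanujan--Selberg conjecture would allow $\si<1/2$ there. A formula of the same kind is \cite[Theorem~5.3]{IK}. Blomer and Harcos \cite[Proposition~1]{BH} later expanded the weight to any order in the reciprocals of the Archimedean parameters.

Other weights come from the computational side of the subject. The incomplete gamma functions of Lavrik \cite{La} and Rubinstein \cite{R} decay exponentially. Berry and Keating \cite{BK} gave a formula for $\zeta(1/2+iT)$ whose cutoff has relative width about $T^{-1/2}$. Farmer and Ryan \cite{FR} found experimentally that optimizing the weight can improve the accuracy a great deal.

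Here we look for the best weights, uniformly over all $\pi$. We measure a weight first by the width of its transition range (Theorem~\ref{Th1}), and then by the size of its tail beyond a given point (Theorem~\ref{Th2}). In both cases we give a construction and a matching lower bound. The answer to the second problem is the solution of a variational problem, which we solve explicitly when the Archimedean parameters have a common imaginary part (Theorem~\ref{Th3}).

Both proofs start from the fact that a weight is valid exactly when its Mellin transform has a prescribed argument on the imaginary axis. For a small tail it suffices to meet this condition where the transform is large. We do so by reducing a monotone phase modulo $\pi$, a device from Beurling--Malliavin theory \cite{HM,MP}. In degree one the extremal problem is a relative of the concentration problem of Slepian and Pollak \cite{SP}, whose solutions have been applied to the zeta function by Connes and Consani \cite{CC}.

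\section{Statement of results}

Fix $m\geq1$ and a number field of degree $d$, and put $r=md$, $\de=1/(m^2+1)$. All constants may depend on $m$ and $d$, and $c$ denotes a positive constant which may change from line to line. Let $\pi$ be a unitary cuspidal automorphic representation of $GL_m$ over this field, other than a character $|\cdot|^{it}$ of $GL_1$. The series $L(s,\pi)=\sum a_nn^{-s}$ converges absolutely for $\Re s>1$. It continues to an entire function, polynomially bounded in vertical strips, and
\[N^{\frac s2}L(s,\pi_\infty)L(s,\pi)=\kappa N^{\frac{1-s}2}L(1-s,\tilde\pi_\infty)L(1-s,\tilde\pi),\]
where $N$ is the conductor, $|\kappa|=1$, and $L(s,\pi_\infty)=\prod_{j=1}^r\pi^{-s/2}\Gamma((s+\mu_j)/2)$. The data of $\tilde\pi$ are $\overline a_n$ and $\overline\mu_j$. We write
\[z_j=\frac14+\frac{\mu_j}2,\qquad\eta=\min_j|z_j|,\qquad
\lambda=\frac{L(1/2,\tilde\pi_\infty)}{L(1/2,\pi_\infty)}.\]
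By Luo--Rudnick--Sarnak \cite{LRS} and M\"uller--Speh \cite{MS} we have $\Re z_j\geq\de/2$. The analytic conductor at $1/2+it$, normalized as in \cite{H}, is
\begin{equation}\label{cond}
C(t)=\frac N{\pi^r}\prod_{j=1}^r\left|z_j+\frac{it}2\right|,\qquad C=C(0).
\end{equation}

Consider continuous functions $f:(0,\infty)\to\CC$ such that, for some $\ep_0>0$,
\begin{equation}\label{growth}
f(x)=1+O_f(x^{\ep_0}),\qquad f(x)=O_f(1/x).
\end{equation}
We call $f$ a \emph{cutoff function} for $\pi$ if, for every $\xi>0$,
\begin{equation}\label{afe}
L\left(\frac12,\pi\right)=\sum_{n=1}^\infty\frac{a_n}{\sqrt n}f\left(\frac n{\xi\sqrt C}\right)
+\kappa\lambda\sum_{n=1}^\infty\frac{\overline a_n}{\sqrt n}\overline f\left(\frac{n\xi}{\sqrt C}\right).
\end{equation}
The parameter $\xi$ is the usual one that balances the two lengths. Only $\xi=1$ appears in \cite{H}, but by Lemma~\ref{L1} below the weight constructed there (as corrected in the erratum) works for all $\xi$.

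Let $\one$ be the characteristic function of $(0,1]$, and let $\partial=x\,d/dx$. The distance from $\one$ to the nearest cutoff function is governed by
\[\Delta=\max_{1\leq k\leq2r}|p_k|^{1/(k+1)},\qquad p_k=\Re\sum_{j=1}^r\left(\frac i{z_j}\right)^k.\]
We shall see that
\begin{equation}\label{Delta}
\eta^{-2r/(2r+1)}\ll\Delta\ll\eta^{-1/2}\ll1.
\end{equation}

\begin{Th}\label{Th1}
{\rm(a)} For every $D\geq\Delta$ there is a smooth cutoff function $f$, depending only on $D$ and the $\mu_j$, such that for $k\geq0$ and $x\neq1$
\begin{equation}\label{width}
\partial^k(f-\one)(x)\ll_kD^{-k}\exp\left\{-c\left(\frac{|\log x|}D\right)^{1+\frac1{2r+1}}\right\}.
\end{equation}

{\rm(b)} Every cutoff function satisfies
\[\int_0^\infty|f(x)-\one(x)|\frac{dx}x\gg\Delta.\]
\end{Th}

\noindent{\bf Remark 1.} With $D=\max(1,\Delta)$ we get $f(x)=1+O_\si(x^\si)$ and $f(x)=O_\si(x^{-\si})$ for all $\si>0$, and $f^{(k)}(x)=O_{\si,k}(x^{-\si})$ for $k\geq1$ and all real $\si$. This is the theorem of \cite{H} with its restrictions on $\si$ removed. With $D=\Delta$ the bound in (b) is attained. In the $t$-aspect $\Delta\asymp|t|^{-1/2}$, in agreement with \cite{BK}. For self-dual $\pi$ we have $p_1=0$, hence $\Delta\ll\eta^{-2/3}$. For example, the optimal width for holomorphic forms of weight $k$ is $k^{-2/3}$, whereas the incomplete gamma function has width $k^{-1/2}$.

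\medskip

To truncate the series we use Molteni's estimate (\cite[Theorem~4]{M}, see also \cite[\S2.1]{BH})
\begin{equation}\label{molteni}
\sum_{n\leq x}|a_n|\ll_\ep x^{1+\ep}C^\ep.
\end{equation}
Together with \eqref{width} and partial summation, it gives the following.

\begin{Cor}\label{Cor1}
Take $D=\Delta$ and $\xi=1$. For every $A>0$ there is a constant $c_A$ such that both sums in \eqref{afe} can be restricted to
\[n\leq\sqrt C\exp\left\{c_A\Delta\bigl(\log(C+2)\bigr)^{1-\frac1{2r+2}}\right\}\]
with an error $O_A(C^{-A})$.
\end{Cor}

The length in \cite{H} is $C^{1/2+\ep}$. Ours is $(1+o(1))\sqrt C$ as soon as $\eta\geq\log^2C$.

Next we fix a truncation point $Y\sqrt C$ and ask how small $f$ can be on $[Y,\infty)$. The answer depends on how large $f$ may be on $(0,Y]$, so for $Y,M>0$ we put
\[\|f\|_{Y,M}=\max\left\{e^{-M}\sup_{x\leq Y}|f(x)|,\ \sup_{x\geq Y}\frac xY|f(x)|\right\}.\]
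We call the second supremum the \emph{tail} of $f$. Let
\begin{equation}\label{q}
q(t)=\frac12\log\frac{Y^2C}{C(t)},\qquad
J(v)=\frac1{4\pi}\iint_{\RR^2}\left(\frac{v(t)-v(u)}{t-u}\right)^2dt\,du-\int_\RR qv.
\end{equation}
Among measurable functions $v:\RR\to[0,M]$ the functional $J$ has a unique minimizer $v$, and it is continuous (Lemma~\ref{L4}). We define
\[\Phi=\Phi(Y,M)=v(0),\qquad Q=2+Y+Y^{-1}+\sum_{j=1}^r|\mu_j|.\]
Neither quantity depends on $N$. The least value of $\|f\|_{Y,M}$ turns out to be $Q^{O(1)}e^{-\Phi}$.

\begin{Th}\label{Th2}
Let $Y,M>0$.

{\rm(a)} For every integer $A\geq1$ there is a smooth cutoff function $f$, depending only on $A$, $Y$, $M$ and the $\mu_j$, such that for $0\leq k\leq A$
\begin{align*}
|\partial^k(f(x)-1)|&\leq Q^ce^{M-\Phi}(x/Y)^A,&&x\leq Y;\\
|\partial^kf(x)|&\leq Q^ce^{-\Phi}(Y/x)^A,&&x\geq Y.
\end{align*}
Here $c$ depends only on $A$, $m$ and $d$.

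{\rm(b)} Every cutoff function satisfies $\|f\|_{Y,M}\geq Q^{-c}e^{-\Phi}$, where $c$ depends only on $m$ and $d$.
\end{Th}

Another application of \eqref{molteni} gives a finite formula.

\begin{Cor}\label{Cor2}
For the function in Theorem~\ref{Th2}{\rm(a)} and $\xi=1$, both sums in \eqref{afe} can be restricted to $n\leq Y\sqrt C$ with an error $O_\ep(Q^ce^{-\Phi}C^{1/4+\ep})$.
\end{Cor}

\noindent{\bf Remark 2.} In \eqref{q} we may compute $C(t)$ from any numbers $z_j'$ with $\Re z_j'\geq\de/2$ and $|z_j'-z_j|\leq K$, leaving $C$ unchanged. Theorem~\ref{Th2} then holds with $c$ depending also on $K$. We shall prove it in this form.

\medskip

For $k_1,\dots,k_r>0$ and $0\leq a<b$, put $A_j=\sqrt{k_j^2+a^2}$, $B_j=\sqrt{k_j^2+b^2}$, and
\begin{equation}\label{rho}
\varrho(u)=\frac12\sum_{j=1}^r\left(\arctan\frac{B_j\tau}{A_j}-\arctan\tau\right),\qquad
\tau=\sqrt{\frac{u^2-a^2}{b^2-u^2}},
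\end{equation}
for $a<u<b$. Elsewhere put $\varrho(u)=0$.

\begin{Th}\label{Th3}
Suppose that the $z_j$, or the $z_j'$ of Remark~2, equal $(k_j+iT)/2$ with a common real $T$, and that
\begin{equation}\label{ab}
Y^2C=N\prod_{j=1}^r\frac{A_j+B_j}{4\pi}.
\end{equation}
If $M=\int_a^b\varrho$, or if $a=0$ and $M\geq\int_a^b\varrho$, then $\Phi(Y,M)=\int_{|T|}^\infty\varrho$.
\end{Th}

\begin{Cor}\label{Cor3}
Fix $\pi$ and $Y$, and put $w=2Y^{2/r}$. Consider the cutoff functions for $\pi\otimes|\det|^{iT}$, that is, for $L(1/2+iT,\pi)$, as $T\to\infty$.

{\rm(i)} If $Y>2^{-r/2}$, the infimum of their tails is
\[\exp\left\{-\frac{rT}2\left(\sqrt{w^2-1}-\arccos\frac1w\right)+o(T)\right\}.\]
If $Y<2^{-r/2}$, it is at least $T^{-O(1)}$.

{\rm(ii)} Admit only functions with $|f|\leq T^B$, where $B$ is a sufficiently large constant. If $Y>1$, the infimum is $\exp\{-TI(Y)+o(T)\}$, where, with $\omega=w-1$,
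\[I(Y)=\frac r2\int_1^\omega(\arctan\omega\tau-\arctan\tau)\,du,\qquad\tau=\sqrt{\frac{u^2-1}{\omega^2-u^2}}.\]
If $Y<1$, it is at least $T^{-O(1)}$.
\end{Cor}

\noindent{\bf Remark 3.} For a primitive Dirichlet character modulo $N>1$, part (i) gives an exponentially small error with $(1+\ep)\sqrt{NT/4\pi}$ terms in each sum. The Riemann--Siegel length is $\sqrt{NT/2\pi}$. By (ii), such a short formula cannot have weights of polynomial size, so it does not lead to a subconvex bound. We also stress that our lower bounds concern identities valid for all $\xi$. They say nothing about weights designed to be small only at the points $n/\sqrt C$, such as those in \cite{FR}.

\section{Proof of Theorem~\ref{Th1}}

Throughout, $s=\si+it$ and $\psi=\Gamma'/\Gamma$. Put
\[\gamma(s)=\prod_{j=1}^r|z_j|^{-s}\frac{\Gamma(z_j+s/2)\Gamma(\overline z_j)}{\Gamma(\overline z_j-s/2)\Gamma(z_j)}.\]
This function is holomorphic for $\si>-\de$, and the functional equation reads
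\begin{equation}\label{fe}
C^s\gamma(s)L(1/2+s,\pi)=\kappa\lambda L(1/2-s,\tilde\pi).
\end{equation}
We have $\gamma(it)=e^{2i\theta(t)}$, where
\begin{equation}\label{theta}
\theta(0)=0,\qquad\theta'(t)=\frac12\sum_{j=1}^r\bigl(\Re\psi(z_j+it/2)-\log|z_j|\bigr).
\end{equation}
To a function $f$ satisfying \eqref{growth} we attach
\begin{equation}\label{U}
U(s)=1+s\int_0^\infty\bigl(f(x)-\one(x)\bigr)x^s\frac{dx}x,\qquad-\ep_0<\si<1.
\end{equation}
For $0<\si<1$ the Mellin transform of $f$ is $U(s)/s$. Hence, if $U$ decays rapidly on vertical lines,
\begin{equation}\label{inv}
f(x)=\frac1{2\pi i}\int_{(\si)}U(s)x^{-s}\frac{ds}s.
\end{equation}

\begin{Lemma}\label{L1}
A continuous function $f$ satisfying \eqref{growth} is a cutoff function if and only if
\begin{equation}\label{phase}
U(it)e^{-i\theta(t)}\in\RR\qquad\text{for all }t\in\RR.
\end{equation}
\end{Lemma}

\noindent\emph{Proof.} Convolving $f$ with a centered Gaussian in $\log x$ multiplies $U$ by $e^{\ep s^2}$, which does not affect \eqref{phase}. By averaging over $\xi$ in one direction and letting $\ep\to0$ in the other, $f$ is a cutoff function if and only if all these convolutions are. So we may assume that $U$ decays rapidly.

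Insert \eqref{inv} with $\si=3/4$ in the first sum of \eqref{afe} and move the contour to $\si=0$. The sum becomes
\[\frac12L(1/2,\pi)+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\RR L(1/2+it,\pi)(\xi\sqrt C)^{it}U(it)\frac{dt}t.\]
The second sum is the complex conjugate of this, with $1/\xi$ in place of $\xi$. By \eqref{fe}, the right side of \eqref{afe} exceeds the left side by
\[\frac1{2\pi i}\int_\RR L(1/2+it,\pi)(\xi\sqrt C)^{it}\bigl\{U(it)-\gamma(it)\overline{U(it)}\bigr\}\frac{dt}t.\]
This is a Fourier transform in $\log\xi$. As the zeros of $L(s,\pi)$ are isolated, it vanishes identically if and only if the expression in braces does.\qed

\medskip

We now verify \eqref{Delta}. For real $t$,
\begin{equation}\label{P}
\mathcal P(t):=\left(\frac{C(t)}C\right)^2=\prod_w\left(1+\frac{wt}2\right),
\end{equation}
where $w$ runs over the $r$ numbers $i/z_j$ and their $r$ conjugates. These numbers have power sums $2p_k$ and maximal modulus $1/\eta$. Thus $p_k\ll\eta^{-k}$ for all $k$, and Newton's identities force $|p_k|\gg\eta^{-k}$ for some $1\leq k\leq2r$. Since $\eta\gg1$, this proves \eqref{Delta}.

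Put $\nu=2r+2$. Part (a) of the theorem rests on the following construction.

\begin{Lemma}\label{L2}
Let $z_1,\dots,z_r$ be any numbers with $\Re z_j\geq\de/2$, and let $D\geq\Delta$. There is an entire function $U$ satisfying \eqref{phase}, $U(0)=1$, and
\[U(s)\ll\exp\bigl\{c_1(D\si)^\nu-(Dt)^\nu\bigr\}.\]
Here $c_1>0$ and the implied constant depend only on $m$ and $d$.
\end{Lemma}

\noindent\emph{Proof.} The Weierstrass factor $e(\zeta)=(1-\zeta)\exp\sum_{k=1}^{\nu-1}\zeta^k/k$ satisfies $\log|e(\zeta)|\leq c|\zeta|^\nu$ on $\CC$. Put
\[P(s)=\prod_{j=1}^r\prod_{l=0}^\infty e\left(\frac s{2\overline z_j+2l}\right).\]
We have $\sum_l|z_j+l|^{-\nu}\ll\eta^{1-\nu}$, and $\eta^{1-\nu}\ll\Delta^\nu$ by \eqref{Delta}. Hence $\log|P(s)|\leq c|Ds|^\nu$.

By the product formula for the gamma function, $P(s)$ differs from
\[\prod_{j=1}^r|z_j|^{-s/2}\frac{\Gamma(\overline z_j)}{\Gamma(\overline z_j-s/2)}\]
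by a factor which is the exponential of a polynomial of degree less than $\nu$. The displayed product has argument $\theta(t)$ at $s=it$, and $\log P$ vanishes to order at least $\nu$ at the origin. Therefore
\[\arg P(it)=\theta(t)-\sum_{k=1}^{\nu-1}\theta_kt^k,\]
where the $\theta_k$ are the Taylor coefficients of $\theta$ at $0$. For $\Re z\geq\de/2$ we have $\psi(z)=\log z+O(|z|^{-1})$ and $\psi^{(k)}(z)=(-1)^{k-1}(k-1)!\,z^{-k}+O_k(|z|^{-k-1})$. So \eqref{theta} gives $\theta_1\ll\eta^{-1}$ and $\theta_{k+1}\ll|p_k|+\eta^{-k-1}$ for $1\leq k\leq 2r$. It follows that $\theta_k\ll\Delta^k$ for $1\leq k<\nu$. Now take
\[U(s)=P(s)\exp\left\{i\sum_{k=1}^{\nu-1}\theta_k\left(\frac si\right)^k-c_0\left(\frac{Ds}i\right)^\nu\right\}.\]
Then \eqref{phase} holds, and $\log|U(s)|\leq c(1+|Ds|^\nu)-c_0D^\nu\Re(t-i\si)^\nu$. As $\nu$ is even, $\Re(t-i\si)^\nu\geq t^\nu/2-c\si^\nu$. The bound follows for a large enough constant $c_0$.\qed

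\medskip

Define $f$ by \eqref{inv} with this $U$. If $\si$ has the sign of $\log x$, the residue theorem gives
\[\partial^k(f-\one)(x)=\frac{(-1)^k}{2\pi i}\int_{(\si)}U(s)s^{k-1}x^{-s}\,ds.\]
Write $|\log x|=Dy$ and $|\si|=\rho/D$ with $\rho\geq1$. The integral is $\ll_kD^{-k}\rho^k\exp(c_1\rho^\nu-\rho y)$, and the choice $\rho=\max\{1,(y/2c_1)^{1/(\nu-1)}\}$ yields \eqref{width}. By Lemma~\ref{L1}, $f$ is a cutoff function. This proves (a).

For (b), write the integral in the statement as $1/(2T)$. We must show that $\Delta\ll1/T$, and by \eqref{Delta} we may assume $T\geq1$. For $|t|\leq T$, formula \eqref{U} gives $|U(it)-1|\leq1/2$. By \eqref{phase} and continuity, $|\theta(t)|\leq\pi/6$ in this range.

On the other hand, $\Im\log\Gamma(z)=\Im(z\log z-z)+O(1)$ for $\Re z\geq\de/2$, whence
\[\theta(t)=\frac14\int_0^t\log\mathcal P(u)\,du+O(1).\]
Divide $[0,T]$ into $4r+1$ equal intervals and apply the mean value theorem to every other one. We obtain $2r+1$ points, mutually $\gg T$ apart, at which $\log\mathcal P\ll1/T$, and hence $\mathcal P-1\ll1/T$. The polynomial $\mathcal P$ has degree $2r$, so by Lagrange interpolation its coefficient of $t^k$ is $O(T^{-k-1})$ for $1\leq k\leq2r$. By \eqref{P} and Newton's identities, $p_k\ll T^{-k-1}$ for the same $k$. Thus $\Delta\ll1/T$, and Theorem~\ref{Th1} is proved.\qed

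\section{Proof of Theorem~\ref{Th2}}

We work in the generality of Remark~2, so that
\[q(t)=\log Y-\frac12\sum_{j=1}^r\log\frac{|z_j'+it/2|}{|z_j|}.\]
In particular,
\begin{equation}\label{qbound}
q(t)\ll\log(Q+|t|),\qquad q(t)\leq c\log Q-\frac r2\log|1+it|.
\end{equation}
Since $Q\geq2$, constant factors can be absorbed in $Q^c$.

Let $\Lambda=(-d^2/dt^2)^{1/2}$. Its quadratic form is
\[\EE(v,w)=\frac1{2\pi}\iint_{\RR^2}\frac{(v(t)-v(u))(w(t)-w(u))}{(t-u)^2}\,dt\,du=\int_\RR w\,\Lambda v,\]
so that $J(v)=\frac12\EE(v,v)-\int qv$. If $P_\si v$ denotes the Poisson integral of $v$ at $\si+it$, then $\partial_\si P_\si v=-P_\si\Lambda v$. We begin with an explicit computation.

\begin{Lemma}\label{L3}
With the notation of \eqref{rho}, put
\[V(u)=\int_{|u|}^\infty\varrho,\qquad q_0(u)=\frac12\sum_{j=1}^r\log\frac{A_j+B_j}{2|k_j+iu|}.\]
Then $\Lambda V\leq q_0$ for $|u|\leq a$, $\Lambda V=q_0$ for $a\leq|u|\leq b$, and $\Lambda V\geq q_0$ for $|u|\geq b$.
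\end{Lemma}

\noindent\emph{Proof.} For $\si>0$, using square roots with positive real part, let
\[g_j(s)=\frac{B_j\sqrt{s^2+a^2}+A_j\sqrt{s^2+b^2}}{\sqrt{s^2+a^2}+\sqrt{s^2+b^2}},\qquad
g(s)=\frac12\sum_{j=1}^r\log\frac{2g_j(s)}{A_j+B_j}.\]
The function $g$ is holomorphic, continuous up to $\si=0$, and $O(|s|^{-2})$ at infinity. For $a<u<b$ we have $g_j(\pm iu)=(A_j\pm iB_j\tau)/(1\pm i\tau)$, and this has modulus $|k_j+iu|$. For all other real $u$, the value $g_j(iu)$ lies in $[A_j,B_j]$.

Thus $V'(u)=-\Im g(iu)$. So the Poisson integral of $V$ is the real part of the primitive of $g$ vanishing at infinity, and $\Lambda V(u)=-\Re g(iu)$. It remains to note that $|k_j+iu|\leq A_j$ for $|u|\leq a$ and $|k_j+iu|\geq B_j$ for $|u|\geq b$.\qed

\medskip

The next lemma collects standard facts on obstacle problems, with the uniformity we need. Inequality \eqref{LS} is of Lewy--Stampacchia type.

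\begin{Lemma}\label{L4}
The minimizer $v$ of $J$ exists and is unique. It vanishes for $|t|\geq Q^c$, and it satisfies $v\leq Q^c$ and $|v(t)-v(u)|\leq Q^c|t-u|^{1/2}$. Moreover $\Lambda v\in L^2$, and almost everywhere
\begin{gather}
\min(q,0)\leq\Lambda v\leq\max(q,0),\label{LS}\\
\Lambda v\leq q\ \text{ where }v>0,\qquad\Lambda v\geq q\ \text{ where }v<M.\label{EL}
\end{gather}
\end{Lemma}

\noindent\emph{Proof.} By \eqref{qbound}, $J$ is bounded below and a minimizing sequence is bounded in $L^1$, hence in $L^2$. The functional is strictly convex, and it is lower semicontinuous on $L^2$ by Fatou's lemma. So there is a unique minimizer, and $\EE(v,w-v)\geq\int q(w-v)$ for every competitor $w$ with $J(w)<\infty$.

Take $V$ from Lemma~\ref{L3} with $k_j=1$, $a=0$ and $b=Q^c$. If $c$ is large, then $\Lambda V\geq q_0\geq q$ everywhere, by \eqref{qbound}. Put $\phi=\max(v-V,0)$. The competitor $w=v-\phi$ gives $\EE(v,\phi)\leq\int q\phi\leq\EE(V,\phi)$. Therefore $\EE(\phi,\phi)\leq\EE(v-V,\phi)\leq0$, that is, $v\leq V$. This bounds $v$ and its support.

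Now let $\phi\geq0$ be a test function. Truncation does not increase $\EE$, so the competitor $\max(v-\ep\phi,0)$ shows that
\[0\leq-\ep\EE(v,\phi)+\ep\int\phi\max(q,0)+O_\phi(\ep^2).\]
This is the upper bound in \eqref{LS}. The lower bound follows in the same way from $\min(v+\ep\phi,M)$. For $|t|\geq2b$ we also have $\Lambda v(t)\ll t^{-2}\int v$. Hence $\|v'\|_2=\|\Lambda v\|_2\leq Q^c$, which gives the H\"older estimate.

Finally, the sets $\{v>0\}$ and $\{v<M\}$ are open. The competitors $v-\ep\phi$ and $v+\ep\phi$, with $\phi$ supported in the respective set, give \eqref{EL}.\qed

\medskip

Both parts of the theorem use two auxiliary functions. The first is
\[G(s)=\frac1\pi\int_\RR\frac{v(u)}{s-iu}\,du,\qquad\si>0.\]
It satisfies $\Re G=P_\si v\in[0,M]$ and $\Re G'=-P_\si\Lambda v$. It is H\"older continuous up to the imaginary axis, where
\begin{equation}\label{G}
\Re G(it)=v(t),\qquad\Im G(it)=\Im G(0)-\int_0^t\Lambda v.
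\end{equation}
By Lemma~\ref{L4} we can fix $R=Q^c$ and $\ell=Q^{-c}$ with the following properties. The support of $v$ lies in $(-R/2,R/2)$. We have $|v(t)-v(u)|<1$ for $|t-u|\leq\ell$. Finally,
\begin{equation}\label{far}
q(t)\leq-2\quad\text{and}\quad|G'(s)|\leq1/2\qquad\text{for }|t|\geq R.
\end{equation}

The second function is defined for $\si>-\de$ by
\[S(0)=1,\qquad\frac{S'}S(s)=\frac12\sum_{j=1}^r\bigl(\psi(z_j+s/2)-\log(z_j'+s/2)\bigr).\]
For $\si\geq0$ we have $S'/S\ll\sum_j|z_j+s/2|^{-1}\ll1$. Integration along the segment from $0$ to $s$ gives $|S(s)|^{\pm1}\leq(2+|s|)^c$. By \eqref{theta},
\begin{equation}\label{S}
\log Y+\Re\frac{S'}S(it)=\theta'(t)+q(t).
\end{equation}

We shall also use the following form of the maximum principle. If $g$ is holomorphic on the disc $|s-it_0|\leq\rho$, then
\begin{equation}\label{disc}
|g(s)|\leq\frac1{|\si|}\ \text{ on the disc}\quad\Longrightarrow\quad|g(s)|\leq\frac3\rho\ \text{ for }|s-it_0|\leq\frac\rho2.
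\end{equation}
To see this, multiply $g$ by $(s-it_0)^2+\rho^2$, whose modulus on the boundary circle is $2\rho|\si|$.

\medskip

\noindent\emph{Proof of part} (a). If $\Phi\leq c_2\log Q$ for some constant $c_2$, the function of Theorem~\ref{Th1} with $D=\max(1,\Delta)$ already has the required properties. So we assume that $\Phi>c_2\log Q$ with $c_2$ large. In particular, $v\geq1$ on $[-\ell,\ell]$.

We first construct a function $W$ on the right half plane which satisfies \eqref{phase} wherever $v\geq1$. Call a component of $\{v<1\}$ a \emph{gap} if it contains a zero of $v$. Each gap has length at least $\ell$. Hence the complement $\Omega$ of the gaps is a finite union of closed intervals in $(-R/2,R/2)$. It contains $\{v\geq1\}$, and $v>0$ on it. By \eqref{EL}, the function $\Psi(t)=\int_0^t(q-\Lambda v)$ is nondecreasing on each interval of $\Omega$.

On each of these intervals add a multiple of $\pi$ to $\Psi$, so that the value at $0$ stays $0$ and the increment across every bounded gap lies in $[0,\pi)$. Interpolate linearly in the bounded gaps, and extend by constants in the two unbounded ones. We get a nondecreasing function $\Psi_1$ with Lipschitz constant at most $Q^c$, such that $\Psi_1\equiv\Psi\pmod\pi$ on $\Omega$. Let $\chi$ be the trapezoidal function equal to $1$ on $[-R/2,R/2]$ and to $0$ outside $[-R,R]$. Put
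\[\varphi(t)=\chi(t)\left(\pi\left\lfloor\frac{\Psi_1(t)}\pi+\frac12\right\rfloor-\Psi_1(t)+\Im\sqrt{1+\frac{it}R}\right).\]
Then $\varphi\ll1$. Apart from finitely many upward jumps of size $\pi$, it is Lipschitz with some constant $L=Q^c$, and we can choose $L$ so that there is no jump in $[-1/L,1/L]$. Define
\[\Theta(s)=\exp\left(\frac i\pi\int_\RR\frac{\varphi(u)}{s-iu}\,du\right),\qquad\si>0.\]
A jump at $u_0$ contributes a factor $s-iu_0$. So $\Theta$ is locally H\"older continuous on $\si\geq0$, and $\Theta(it)=|\Theta(it)|e^{i\varphi(t)}$. Also,
\[\log|\Theta(s)|=\frac1\pi\int_0^\infty\bigl(\varphi(t-u)-\varphi(t+u)\bigr)\frac{u\,du}{\si^2+u^2}.\]
The range $u\geq1/L$ contributes $O(\log Q)$, because the integrand is $O(1/u)$ and is supported on a set of measure $O(R)$. The range $u\leq1/L$ contributes at most a constant, because the jumps are upward and so $\varphi(t-u)-\varphi(t+u)\leq2Lu$. For $t=0$ the last estimate also holds in absolute value. Hence
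\[|\Theta(s)|\leq Q^c\quad(\si\geq0),\qquad|\Theta(0)|\geq Q^{-c}.\]

Now let
\[W(s)=Y^sS(s)\Theta(s)\exp\Bigl\{G(s)-i\,\Im G(0)-\sqrt{1+s/R}\Bigr\},\]
and put $\beta(t)=\Im\bigl(W(it)e^{-i\theta(t)}\bigr)$. By \eqref{G} and \eqref{S}, away from the zeros of $\Theta$,
\[\arg W(it)-\theta(t)=\Psi(t)+\varphi(t)-\Im\sqrt{1+it/R}.\]
This is a multiple of $\pi$ on $\Omega$, so $\beta$ vanishes wherever $v\geq1$. Consequently, for every fixed $n$ and for $\si\geq0$,
\begin{equation}\label{W}
|W(s)|\leq\frac{Q^ce^MY^\si}{(1+|s|)^n},\qquad|\beta(t)|\leq\frac{Q^c}{(1+|t|)^n},\qquad|W(0)|\geq Q^{-c}e^\Phi.
\end{equation}
Here and in the rest of part (a), $c$ may depend on $n$ and $A$.

Next we remove the defect $\beta$. For $u\in\RR$, let $U_u$ be the function of Lemma~\ref{L2} for the parameters $z_j+iu/2$, with $D$ a large constant. Put
\[K_u(s)=e^{i\theta(u)}U_u(s-iu)\prod_{j=1}^r\left|1+\frac{iu}{2z_j}\right|^{(s-iu)/2}.\]
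By \eqref{theta}, this entire function satisfies \eqref{phase} for the original parameters. Moreover $K_u(iu)=e^{i\theta(u)}$, and $K_u(s)\ll(1+|u|)^ce^{-|t-u|}$ for $|\si|\leq A+1$. Define
\[E(s)=\frac i\pi\int_\RR\frac{\beta(u)K_u(s)}{s-iu}\,du,\qquad\si>0.\]
By \eqref{W},
\begin{equation}\label{E}
|E(s)|\leq Q^c\si^{-1}(1+|t|)^{-n},\qquad0<\si\leq A+1.
\end{equation}
As $\beta$ is locally H\"older continuous, $E$ extends continuously to the imaginary axis, and Plemelj's formula gives
\[E(it)=i\beta(t)e^{i\theta(t)}+\frac1\pi\,\mathrm{p.v.}\!\int_\RR\frac{\beta(u)K_u(it)}{t-u}\,du.\]
The last term is a real multiple of $e^{i\theta(t)}$. Therefore $W_1=W-E$ satisfies \eqref{phase} everywhere. Since $\beta=0$ on $[-\ell,\ell]$, we also have $|E(0)|\leq Q^c$. For large $c_2$ it follows that the real number $W_1(0)$ has modulus at least $Q^{-c}e^\Phi$.

We cancel the first poles of $\gamma$ by the usual kind of polynomial factor,
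\[\Pi(s)=\prod_{j=1}^r\prod_{l=0}^A(z_j+l+s/2)(\overline z_j+l-s/2).\]
It is positive on the imaginary axis, and $\Pi(0)\gg1$. In the strip $|\si|\leq A+1$ the product $\Pi\gamma$ is holomorphic and, by Stirling's formula, bounded by $(Q+|t|)^c$. Put
\[U(s)=\frac{\Pi(s)}{\Pi(0)W_1(0)}\times
\begin{cases}W_1(s),&\si\geq0;\\ \gamma(s)\overline{W_1(-\overline s)},&\si\leq0.\end{cases}\]
The two definitions agree on the axis by \eqref{phase}, so $U$ is holomorphic for $|\si|\leq A+1$. By \eqref{W}, \eqref{E} and \eqref{disc}, it is bounded there by $Q^ce^{M-\Phi}(1+|t|)^{-n}$.

Define $f$ by \eqref{inv}. It is smooth, and it is a cutoff function by Lemma~\ref{L1}. Moving the contour to $\si=-A$ gives the stated bound for $x\leq Y$. For $x\geq Y$ we integrate on $\si=A$ and split $W_1=W-E$. The contribution of $W$ is zero, as we see from \eqref{W} on letting $\si\to\infty$. By \eqref{E}, the contribution of $E$ to $\partial^kf(x)$ is at most $Q^ce^{-\Phi}x^{-A}$. Since $Y^{\pm1}\leq Q$, this proves (a).\qed

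\medskip

\noindent\emph{Proof of part} (b). Let $f$ be a cutoff function, let $U$ be given by \eqref{U}, and put $\ep=\|f\|_{Y,M}$. This time we define
\[W(s)=Y^s+s\int_0^Y\bigl(f(x)-1\bigr)x^s\frac{dx}x=U(s)-s\int_Y^\infty f(x)x^s\frac{dx}x.\]
The first expression is holomorphic for $\si>-\ep_0$. It shows that $W(0)=1$ and that $W(s)Y^{-s}=O_{f,Y}(1+|s|)$ for $\si\geq0$. Write $W(it)e^{-i\theta(t)}=\alpha(t)+i\beta(t)$ with $\alpha,\beta$ real. The second expression, together with \eqref{phase} and $\theta'(t)\ll\log(2+|t|)$, gives
\begin{equation}\label{beta}
|\beta(t)|+|\beta'(t)|\leq Q^c\ep(1+|t|)^2.
\end{equation}
For $0<\si\leq\de/2$ we have trivially $U(s)\ll Q\ep e^M|s|/\si$. By \eqref{phase}, $U$ continues to $-\de/2\leq\si\leq0$ as $\gamma(s)\overline{U(-\overline s)}$. So \eqref{disc} bounds $U$ on the axis, and we find that
\begin{equation}\label{size}
|W(it)|\leq Q^c\ep e^M(1+|t|)^c.
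\end{equation}

Let $n$ be a large constant, and put
\[H(s)=\left(1+\frac sR\right)\left(1+\frac s{4nR}\right)^{-n}.\]
Then $\Re(H'/H)(it)$ is at least $1/(4R)$ for $|t|\leq R$, and at least $-1/4$ for all $t$. Let $h$ be a sufficiently large negative power of $Q$. In particular, $|P_hv-v|\leq1$ by Lemma~\ref{L4}. Consider
\[Z(s)=W(s)Y^{-s}S(s)^{-1}H(s)e^{-G(s+h)}.\]
This function is holomorphic on $\si\geq0$ and tends to $0$ at infinity, so $|Z|$ attains its maximum at some point $it_0$. Since $|Z(0)|\geq e^{-\Phi-1}$, it suffices to show that
\begin{equation}\label{goal}
|Z(it_0)|\leq Q^c\ep.
\end{equation}
We take $n$ so large that $H$ absorbs, at the cost of a factor $Q^c$, the powers of $1+|t|$ coming from $S^{-1}$, \eqref{beta} and \eqref{size}. If $v(t_0)\geq M-1$, then $\Re G(h+it_0)\geq M-2$, and \eqref{goal} follows from \eqref{size}.

Suppose now that $v(t_0)<M-1$. At the maximum point, $Z'/Z$ is real and nonpositive. Write $(W'/W)(it_0)=\theta'(t_0)+\zeta_1+i\zeta_2$ with $\zeta_1,\zeta_2$ real. The imaginary part of $Z'/Z$ gives $|\zeta_2|\leq Q^c$, because $S'/S$, $H'/H$ and $G'(s+h)$ are all bounded by $Q^c$ on the axis. By \eqref{S}, the real part gives
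\[\zeta_1\leq q(t_0)+\Re G'(h+it_0)-\Re\frac{H'}H(it_0).\]

We claim that $\zeta_1\leq-1/(8R)$. For $|t_0|\geq R$ this follows from \eqref{far}. Otherwise, note that $v<M$ within distance $\ell$ of $t_0$, so $\Lambda v\geq q$ there by \eqref{EL}. Elsewhere $\Lambda v\geq q-c\log Q$, by \eqref{LS} and \eqref{qbound}. Also $P_hq=q+O(h)$, because the Poisson integral of $\log|z_j'+it/2|$ is $\log|z_j'+s/2|$. Hence, by our choice of $h$,
\[-\Re G'(h+it_0)=P_h\Lambda v(t_0)\geq q(t_0)-O\left(\frac{h\log Q}\ell\right)\geq q(t_0)-\frac1{8R}.\]
As $\Re(H'/H)(it_0)\geq1/(4R)$, the claim follows.

The logarithmic derivative of $\alpha+i\beta$ at $t_0$ is $i\zeta_1-\zeta_2$. Therefore
\[\beta'(t_0)=\zeta_1\alpha(t_0)-\zeta_2\beta(t_0).\]
Solving for $\alpha(t_0)$ and using \eqref{beta}, we get $|W(it_0)|\leq Q^c\ep(1+|t_0|)^2$. As $\Re G\geq0$, this gives \eqref{goal} and completes the proof of Theorem~\ref{Th2}.\qed

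\section{Proof of Theorem~\ref{Th3} and Corollary~\ref{Cor3}}

By \eqref{cond} and \eqref{ab} we have $q(t)=q_0(t+T)$, in the notation of Lemma~\ref{L3}. Put $v(t)=V(t+T)$. This function takes values in $[0,M]$. It equals $M$ for $|t+T|<a$ and $0$ for $|t+T|>b$. So for every competitor $w$, convexity and Lemma~\ref{L3} give
\[J(w)-J(v)\geq\int_\RR(\Lambda v-q)(w-v)\geq0.\]
Thus $v$ is the minimizer and $\Phi=V(T)$, which is Theorem~\ref{Th3}.\qed

\medskip

The twist by $|\det|^{iT}$ adds $iT$ to every $\mu_j$. For the corollary we may therefore take $z_j'=(1+iT)/2$ for all $j$. Then $Q\asymp T$, and \eqref{ab} determines $b$ from $a$, with $a+b=wT+O(1)$.

For (i) we take $a=0$, so that $\Phi$ is independent of $M$ once $M$ is large. Theorem~\ref{Th2}, with $M\to\infty$ in part (b), shows that the infimum of the tails is $T^{O(1)}e^{-\Phi}$. If $w<1$, then $b<T$ and $\Phi=0$. If $w>1$, then $\varrho(Tu)\to(r/2)\arccos(u/w)$ boundedly for $0<u<w$, whence
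\[\frac\Phi T\to\frac r2\int_1^w\arccos\frac uw\,du=\frac r2\left(\sqrt{w^2-1}-\arccos\frac1w\right).\]

For (ii) we take $M=\int_a^b\varrho$. Suppose first that $Y>1$, that is, $w>2$. The choice $a=T$ gives $M=\Phi=TI(Y)+o(T)$. Theorem~\ref{Th2}(a) then provides a cutoff function of size $T^{O(1)}$ with the required tail.

Conversely, take $a=\alpha T$ with a fixed $0<\alpha<1$. Then $M-\Phi=\int_a^T\varrho\gg_\alpha T$. If $|f|\leq T^B$ and $T$ is large, the first term in $\|f\|_{Y,M}$ is smaller than the lower bound of Theorem~\ref{Th2}(b). So the tail is at least $T^{-c}e^{-\Phi}$. By bounded convergence $\Phi/T$ has a limit as $T\to\infty$, and this limit tends to $I(Y)$ as $\alpha\to1$.

Finally, if $Y<1$, take $a=\alpha T$ with $\max(0,w-1)<\alpha<w/2$. Then $a<b<T$ for large $T$, so $\Phi=0$, while $M\gg T$. The same argument shows that the tail is at least $T^{-c}$.\qed

\end{document}
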